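\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{construction}[lemma]{Construction}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Zl}{Z_{\mathrm{lin}}}

\title[Automorphisms and hermitian cubic norm structures]{Automorphisms of the Lie algebras of cubic norm pairs and hermitian cubic norm structures}
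\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hermitian cubic norm structure over a commutative ring defines a $5$-graded Lie algebra and two groups $G^\pm$ of automorphisms. For well behaved structures, Smet recovered $G^\pm$ from the group they generate. We work in the full automorphism group instead, with no assumption on the structure or the ring. The unipotent automorphisms form the direct product of $G^\pm$ with two explicit modules, killed by $2$ and by $3$. We also describe the big cell, reduce arbitrary automorphisms and isomorphisms to graded ones over semilocal rings, prove a normality theorem over arbitrary rings, and show that Smet's hypothesis is necessary for his conclusion.
\end{abstract}

\maketitle

\section{Introduction}

A construction of Allison \cite{All79} turns a structurable algebra $\cB$ into a $5$-graded Lie algebra $\cL(\cB)$. Building on \cite{DM}, Smet \cite{Sm1} carried out this construction over an arbitrary commutative ring $R$ for the algebra $\cB=K\oplus J$ of a hermitian cubic norm structure $(J,N,\sharp,T)$ over a quadratic \'etale extension $K/R$. For each $R$-algebra $A$, he also defined two groups $G^\pm$ of automorphisms of
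\[ L=\cL(\cB)\otimes A=L_{-2}\oplus L_{-1}\oplus L_0\oplus L_1\oplus L_2 .\]
Let $G$ be the group they generate. Let $U^\pm$ be the group of \emph{all} automorphisms $1+u_1+u_2+u_3+u_4$ of $L$ with $u_i$ of degree $\pm i$. The central assertion of \cite[Theorem (A)]{Sm1} is that
\begin{equation}\label{eq:smet}
G\cap U^\pm=G^\pm
\end{equation}
if $J$ is \emph{well behaved}, i.e., if $\overline{N(j^\sharp)}=N(j)^2$ over all scalar extensions.

This characterizes $G^\pm$ only inside a group that is built from $G^\pm$. It leaves open whether the Lie algebra determines these groups, which other automorphisms exist, and whether the hypothesis is needed. We address all three questions. Let $H$ be the group of automorphisms that preserve the grading; for $A=R$ this is the automorphism group of the Kantor pair $(\cB,\cB)$. Put
\[ D_{a,b}c=T(a,b)c+T(c,b)a-b\times(a\times c). \]

\begin{thm*}[A]
Let $J$ be an arbitrary hermitian cubic norm structure over $K/R$ and let $A$ be an arbitrary $R$-algebra.
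\begin{enumerate}
\item We have $U^\pm=G^\pm\times C^\pm$ with $C^\pm\cong Z\oplus I$, for the modules $Z$ and $I$ of Definition \ref{def:ZI}. If $A=R$, these are
\begin{align*}
Z&=\{z\in J: 2z=0,\ z\times z=0,\ D_{z,j}=D_{j,z}=0\text{ for all }j\in J\},\\
I&=\{k\in K: 3k=0,\ kJ=\bar kJ=0\}.
\end{align*}
In general they are contained in the analogous modules over $A$.
\item An automorphism lies in $U^+HU^-$ if and only if its component $L_{-2}\to L_{-2}$ is bijective. The three factors are unique.
\item If $J$ is well behaved, then $G\cap U^+HU^-=G^+(G\cap H)G^-$. Conversely, if \eqref{eq:smet} holds for all $A$, then $J$ is well behaved.
\item If $A$ is semilocal, then $\Aut(L)=G\,U^+HU^-$. Moreover, two Lie algebras of this kind over $A$ are isomorphic if and only if they are isomorphic as graded algebras.
\end{enumerate}
\begin{proof}
This is Theorem \ref{thm:main}.
\end{proof}
\end{thm*}

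Part (3) contains \eqref{eq:smet}, and our proof does not use \eqref{eq:smet}. Part (1) says that $G$ can be replaced by $\Aut(L)$ in \eqref{eq:smet} exactly when $Z=I=0$. This holds when $J\otimes A$ has no $2$-torsion and $A$ has no $3$-torsion. It also holds for the types $F_4$, $E_6$, $E_7$ and $E_8$ over every ring, see Example \ref{ex:her}. If $Z=I=0$ and $A$ is semilocal, part (4) becomes $\Aut(L)=GH$, so that $G$ is normal. In the split case, normality persists over all rings.

\begin{thm*}[B]
Consider a cubic norm pair whose underlying modules are finitely generated, and let $A$ be arbitrary. If $Z=I=0$, then $G$ is normal in $\Aut(L)$.
\begin{proof}
This is Theorem \ref{thm:normal}.
\end{proof}
\end{thm*}

\subsection*{Unipotent automorphisms}
The analogue of \eqref{eq:smet} for projective operator Kantor pairs is due to Barbier, De Medts and Smet \cite{OKP}. De Medts and Wiedemann \cite{DMW} construct root graded groups from cubic norm pairs, taking good behaviour as an axiom. De Medts and Meulewaeter \cite{DMM} construct exponential automorphisms of simple Lie algebras generated by extremal elements over arbitrary fields. It is observed in \cite[\S3.4]{Sm1} that derivations whose weight is twice or thrice a short root can obstruct the uniqueness of exponentials. Our starting point is to determine these derivations, and to decide which of them come from automorphisms.

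Over fields of characteristic $2$ and $3$, some classical Lie algebras are known to have unusually large automorphism groups, see Steinberg \cite{St} and Frohardt and Griess \cite{FG}. Example \ref{ex:small} relates $Z$ and $I$ to this phenomenon.

\subsection*{The full automorphism group}
Over rings, automorphisms of Chevalley algebras were studied by Klyachko \cite{Kl}. Alsaody and Desmet \cite{AD} treat Brown algebras, i.e., type $E_8$, over rings containing $1/6$. They find twisted forms that are isomorphic but not graded isomorphic, which does not happen over fields. Invertibility inside $G$ is studied in \cite{AF} and, for hermitian cubic norm structures, in \cite{Sm2}. Theorem (A) needs no finiteness, projectivity, nondegeneracy or invertible integers, so that in general no reductive group is available.

We borrow several ideas. Lemma \ref{lem:opp} adapts to rings the fact that a hyperbolic pair of extremal elements defines a $5$-grading, and uses the Premet identities as in \cite{CSUW,CI}. Describing the big cell through opposite filtrations is familiar from the $3$-graded case \cite{BN}. Theorem (B) is proved by the localization method of Quillen and Suslin. For isotropic reductive groups, the corresponding normality theorems are in \cite{Su,Ta,PS,Vo}.

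\subsection*{Outline}
Section 2 recalls the Lie algebra of a cubic norm pair and lists what we use from \cite{Sm1}. Section 3 proves parts (1), (2) and (3) of Theorem (A) for cubic norm pairs. Section 4 descends these results to hermitian cubic norm structures and proves part (4). Section 5 contains Theorem (B) and examples. An appendix checks our formulas for the short root exponentials.

\subsection*{Notation}
Rings and algebras of scalars are commutative, associative and unital. Unadorned tensor products are taken over $R$. Automorphisms and derivations of $L$ are $A$-linear.

\section{Cubic norm pairs and their Lie algebras}

\subsection{Cubic norm pairs}

We begin with the definitions of \cite[\S2.1, \S3.2]{Sm1}.

\begin{definition}\label{def:cnp}
A \emph{cubic norm pair} over $R$ consists of modules $J_1,J_2$, cubic forms $N:J_i\to R$, quadratic maps $\sharp:J_i\to J_{3-i}$ with polarization $\times$, and a bilinear pairing $T$ between $J_1$ and $J_2$. Put $Q_ab=T(a,b)a-a^\sharp\times b$. We require
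\begin{enumerate}
\item $T(a,c^\sharp)=N^{(1,2)}(a,c)$,
\item $a^{\sharp\sharp}=N(a)a$,
\item $a\times(a^\sharp\times b)=N(a)b+T(a,b)a^\sharp$,
\item $N(Q_ab)=N(a)^2N(b)$
\end{enumerate}
for $a,c\in J_i$ and $b\in J_{3-i}$, over all scalar extensions. The pair is \emph{well behaved} if $\Delta(a)=N(a^\sharp)-N(a)^2$ vanishes over all scalar extensions.
\end{definition}

By (1), the form $T(a,a'\times a'')$ is symmetric and $T(a,a^\sharp)=3N(a)$. Linearizing (2) gives
\begin{equation}\label{eq:lin}
a^\sharp\times(a\times c)=N(a)c+T(c,a^\sharp)a .
\end{equation}
Set $J=J_1\oplus J_2$. The expression $D_{a,b}c$ from the introduction is defined for $a,c\in J_i$ and $b\in J_{3-i}$. We extend $D$ and $\times$ to $J$ by zero on the remaining components.

\begin{construction}\label{con:lie}
Let $K=Rt\oplus R\bar t$, where $t$ and $\bar t=1-t$ are idempotents. The algebra $\cB=K\oplus J$ has unit $1$ and products
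\begin{gather*}
ta=a=a\bar t,\qquad \bar tb=b=bt,\qquad ab=T(a,b)t,\qquad ba=T(a,b)\bar t,\\
aa'=a\times a',\qquad bb'=b\times b'
\end{gather*}
for $a,a'\in J_1$ and $b,b'\in J_2$. Its involution swaps $t$ and $\bar t$ and fixes $J$. Put $\cS=\{s\in K:s+\bar s=0\}$ and $V_{p,q}r=(p\bar q)r+(r\bar q)p-(r\bar p)q$. Then
\[ \cL(\cB)=\cS^{--}\oplus\cB^-\oplus\mathfrak{instr}(\cB)\oplus\cB^+\oplus\cS^{++} \]
is a $5$-graded Lie algebra \cite[\S3.2]{Sm1}. Here $\mathfrak{instr}(\cB)\subset\End(\cB^+)\times\End(\cB^-)$ is the span of the elements $[p^+,q^-]=(-V_{p,q},V_{q,p})$, and
\[ [p^\pm,q^\pm]=(q\bar p-p\bar q)^{\pm\pm},\qquad [s^{\pm\pm},p^\mp]=(sp)^\pm .\]
Exchanging $+$ and $-$ defines an automorphism $\omega$ which reverses the grading.
\end{construction}

\begin{assumption}\label{ass}
We fix an $R$-algebra $A$ and put $L=\cL(\cB)\otimes A$. From now on, $J$, $K$, $\cS$ and $\cB$ stand for their scalar extensions to $A$, and ``well behaved'' refers to the structure over $A$. For an $A$-algebra $B$, we write $G(B)$, $U^+(B)$, etc., for the objects attached to $L\otimes_AB$.
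\end{assumption}

If $A=R$, then $L_0$ contains no nonzero central element of $L$. For other $A$ it may.

\subsection{Coordinates}

It is convenient to display the $\mathfrak{sl}_3$-symmetry of $L$. Let $\Lambda$ be the lattice generated by $\epsilon_1,\epsilon_2,\epsilon_3$ with $\epsilon_1+\epsilon_2+\epsilon_3=0$. The long roots of $G_2$ are the $\epsilon_i-\epsilon_j$ and the short roots are the $\pm\epsilon_i$. For $\mu=\sum m_i\epsilon_i$, we call $m_1-m_3$ its \emph{degree} and $2m_1-m_2-m_3$ its \emph{height}. Roots have height between $-3$ and $3$.

By \cite[\S3.2]{Sm1}, the grading of $L$ refines to a $\Lambda$-grading $L=\bigoplus L^\mu$ supported on the roots and $0$. We parametrize the root spaces of $\epsilon_i-\epsilon_j$, $\epsilon_i$ and $-\epsilon_i$ as $Ae_{ij}$, $v_i(J_1)$ and $w_i(J_2)$, where
\begin{align*}
e_{12}&=\bar t^{\,+}, & e_{23}&=t^+, & e_{13}&=(t-\bar t)^{++},\\
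e_{21}&=-t^-, & e_{32}&=-\bar t^{\,-}, & e_{31}&=(t-\bar t)^{--},\\
v_1(a)&=a^+, & v_2(a)&=[a^+,t^-], & v_3(a)&=a^-,\\
w_1(b)&=b^-, & w_2(b)&=[\bar t^{\,-},b^+], & w_3(b)&=b^+ .
\end{align*}
Let $(i,j,k)$ be a permutation of $(1,2,3)$ with sign $\varepsilon$. The formulas for $V$ in \cite[Lemma 3.2.3]{Sm1} translate into
\begin{equation}\label{eq:br}
\begin{aligned}
{[e_{ij},e_{jk}]}&=e_{ik}, & [v_i(a),v_j(a')]&=\varepsilon w_k(a\times a'),\\
[e_{ij},v_j(a)]&=v_i(a), & [w_i(b),w_j(b')]&=\varepsilon v_k(b\times b'),\\
[e_{ij},w_i(b)]&=-w_j(b),\qquad & [v_i(a),w_j(b)]&=-T(a,b)e_{ij}.
\end{aligned}
\end{equation}
The space $L^0$ is spanned by the $h_{ij}=[e_{ij},e_{ji}]$ and the $d_i(a,b)=[v_i(a),w_i(b)]$. By the Jacobi identity, $h_{ij}$ acts on $L^\mu$ as $m_i-m_j$, and $d=d_i(a,b)$ satisfies
\begin{equation}\label{eq:d}
\begin{gathered}
h_{ij}+h_{jk}=h_{ik},\qquad d_j(a,b)=d+T(a,b)h_{ij},\\
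[d,e_{ij}]=-T(a,b)e_{ij},\qquad [d,e_{ji}]=T(a,b)e_{ji},\qquad [d,e_{jk}]=0,\\
[d,v_i(a')]=-v_i(D_{a,b}a'),\qquad [d,w_i(b')]=w_i(D_{b,a}b').
\end{gathered}
\end{equation}
In particular, $L$ is perfect, and it is generated by the $e_{ij}$ together with one $v_i(J_1)$ and one $w_j(J_2)$. We abbreviate
\[ x=e_{13},\qquad y=e_{31},\qquad h=h_{13}=-[1^+,1^-], \]
and we let $f(p)$ be the coefficient of $y$ in $p\in L$. Note that $\ad y:L_1\to L_{-1}$ is bijective, and that $\lambda h=0$ forces $\lambda=0$ because $[h,e_{12}]=e_{12}$.

Exchanging the names $t\leftrightarrow\bar t$ and $J_1\leftrightarrow J_2$ changes neither $\cB$ nor $L$, and replaces $\epsilon_i$ by $-\epsilon_{4-i}$. We call this the \emph{exchange symmetry}.

\begin{lemma}\label{lem:daa}
For $a\in J_1$ we have $d_1(a,a^\sharp)=-N(a)(h_{12}+h_{13})$.
\begin{proof}
Equation \eqref{eq:lin} and axiom (3) show that $D_{a,a^\sharp}$ on $J_1$ and $D_{a^\sharp,a}$ on $J_2$ both equal $2N(a)$. By \eqref{eq:d}, the two sides differ by a central element. This proves the lemma when $A$ is a polynomial ring over $R$. The general case follows by specialization.
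\end{proof}
\end{lemma}

\subsection{Root groups}

Next, we write the exponentials of \cite[\S3.3]{Sm1} in these coordinates.\footnote{In the two formulas of \cite[\S3.3]{Sm1} that normalize the short root exponentials, the generator of $L_2$ has to be read with the opposite sign for the linear term to be $\ad p$. For this reason we verify our version in the appendix.} For a root vector $p$, the map $\exp(p)$ agrees with $1+\ad p$ on all weight spaces, with the following exceptions. The map $E_{ij}(r)=\exp(re_{ij})$ sends $e_{ji}$ to $e_{ji}+rh_{ij}-r^2e_{ij}$. The map $X_i(a)=\exp(v_i(a))$ sends
\begin{equation}\label{eq:X}
\begin{aligned}
e_{ji}&\mapsto e_{ji}-v_j(a)-\varepsilon w_k(a^\sharp)+\varepsilon N(a)e_{ik},\\
v_j(c)&\mapsto v_j(c)+\varepsilon w_k(a\times c)-\varepsilon T(c,a^\sharp)e_{ik},\\
w_i(b)&\mapsto w_i(b)+d_i(a,b)+v_i(Q_ab).
\end{aligned}
\end{equation}
The formulas for $Y_i(b)=\exp(w_i(b))$ arise from the symmetry $v\leftrightarrow w$, $e_{ij}\mapsto-e_{ji}$ of \eqref{eq:br}. For instance, $Y_i(b)e_{ij}=e_{ij}+w_j(b)+\varepsilon v_k(b^\sharp)+\varepsilon N(b)e_{ki}$.

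The group $G^+$ is generated by the root groups of positive degree, $G^-=\omega G^+\omega$ by those of negative degree, and $G=\langle G^+,G^-\rangle$. We use the following facts from \cite[\S\S3.3--3.5]{Sm1}.
\begin{enumerate}
\item[(G1)] For each root $\gamma$, the map $\exp:L^\gamma\to\Aut(L)$ is a homomorphism. Conjugation by $E_{ij}(1)E_{ji}(-1)E_{ij}(1)$ permutes the root groups as the transposition $(i\,j)$ does.
\item[(G2)] The homomorphism $g\mapsto g_1$ maps $G^+$ onto $\ad L_1$, with kernel $\exp(L_2)$.
\item[(G3)] Suppose the pair is well behaved. If $p\in L^\gamma$ and $q\in L^{\gamma'}$ for roots $\gamma\neq\pm\gamma'$, then the commutator of $\exp(p)$ and $\exp(q)$ is a product of elements $\exp(c_{mn}(p,q))$ with $m,n>0$. Here $c_{mn}$ is a polynomial law of bidegree $(m,n)$ with values in $L^{m\gamma+n\gamma'}$, and $c_{11}(p,q)=[p,q]$.
\end{enumerate}
For (G3) it suffices that the pair over $A$ is well behaved, since $L$ is a perfect central extension of the Lie algebra of that pair. By (G1), the group $G$ contains all twelve root groups, and it is generated by $G^+$, $E_{21}(A)$ and $E_{32}(A)$.

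\section{Derivations, unipotent automorphisms, and the big cell}

In this section we work with an arbitrary cubic norm pair. We first determine the derivations of positive degree and deduce the structure of $U^+$. We then describe $U^+HU^-$ and its intersection with $G$.

\subsection{Derivations}

The outer derivations of positive degree will be parametrized by the following modules. We define them in terms of $\cB$, so that the definition can be reused in the hermitian case.

\begin{definition}\label{def:ZI}
We put
\begin{align*}
\Zl&=\{z\in J: 2z=0\text{ and }[z^+,j^-]=[(zj)^+,1^-]\text{ for all }j\in J\},\\
Z&=\{z\in\Zl: z\times z=0\},\\
I&=\{k\in K: [(2kl+\overline{kl})^+,1^-]=0\text{ for all }l\in K\}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:ZI}
The sets $\Zl$, $Z$ and $I$ are $K$-modules. An element $z\in J_2$ lies in $\Zl$ if and only if
\begin{equation}\label{eq:Z}
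2z=0\quad\text{and}\quad d_3(a,z)=T(a,z)h_{12}\ \text{ for all }a\in J_1 .
\end{equation}
An element $\lambda\bar t$ lies in $I$ if and only if $\lambda(h_{12}+h_{13})=0$. Furthermore,
\begin{align*}
\Zl&\subset\{z\in J:2z=0,\ D_{z,j}=D_{j,z}=0\text{ for all }j\in J\},\\
I&\subset\{k\in K:3k=0,\ kJ=\bar kJ=0\},
\end{align*}
with equality if $L_0$ contains no nonzero central element of $L$.
\begin{proof}
We have $1^-=-e_{21}-e_{32}$. For $z,j\in J_2$, both $[z^+,j^-]$ and $[(zj)^+,1^-]$ equal $v_2(z\times j)$. For $z\in J_2$ and $j=a\in J_1$, they equal $-d_3(a,z)$ and $-T(a,z)h_{12}$. Using the exchange symmetry, we obtain \eqref{eq:Z} and see that the condition on $z$ is a condition on each of its two components. The same is true of $z\times z=0$, and $z\mapsto z\times z$ is additive on elements killed by $2$. The set $I$ is clearly an ideal, and $[(2\bar t+t)^+,1^-]=-(h_{12}+h_{13})$.

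Let $z\in J_2$ with $2z=0$. By \eqref{eq:d}, the element $d_3(a,z)-T(a,z)h_{12}$ commutes with all $e_{ij}$. It acts as $-D_{a,z}$ on $v_3(J_1)$ and as $D_{z,a}$ on $w_3(J_2)$. So it is central if and only if both operators vanish. Finally, $h_{12}+h_{13}$ acts on each weight space by its height. Hence $\lambda(h_{12}+h_{13})$ is central if and only if $3\lambda=0$ and $\lambda J=0$.
\end{proof}
\end{lemma}

For a linear map $\delta:L\to L$, let $P(\delta)$ be the set of all $p$ such that $\delta[p,q]=[\delta p,q]+[p,\delta q]$ for all $q$. This is a subalgebra of $L$.

\begin{lemma}\label{lem:der2}
The derivations of weight $2\epsilon_1$ are the maps $\delta_z$ with $z\in\Zl\cap J_2$, where $\delta_z$ vanishes in heights $\ge0$ and sends
\begin{gather*}
e_{21}\mapsto w_3(z),\qquad e_{31}\mapsto-w_2(z),\qquad w_1(b)\mapsto v_1(b\times z),\\
v_2(a)\mapsto T(a,z)e_{13},\qquad v_3(a)\mapsto-T(a,z)e_{12}.
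\end{gather*}
The image of $\delta_z$ is abelian if and only if $z\times z=0$.
\begin{proof}
A derivation $\delta$ of weight $2\epsilon_1$ raises heights by $4$, so it vanishes in heights $\ge 0$. Write $\delta e_{21}=w_3(z)$. The other formulas follow from
\begin{gather*}
e_{31}=[e_{32},e_{21}],\qquad w_1(b)=-[e_{21},w_2(b)],\\
v_2(a)=[e_{21},v_1(a)],\qquad v_3(a)=[e_{32},v_2(a)].
\end{gather*}
Applying $\delta$ to $[e_{21},e_{31}]=0$ gives $2w_1(z)=0$. Applying it to $[e_{21},v_3(a)]=0$ gives $d_3(a,z)=T(a,z)h_{12}$. So \eqref{eq:Z} holds.

Conversely, assume \eqref{eq:Z} and put $P=P(\delta_z)$. Since $2z=0$, signs can be ignored. The map $\delta_z$ kills $e_{23}$ and $e_{32}$ and commutes with their adjoint maps, so $e_{23},e_{32}\in P$. The Leibniz rule is trivial for two elements whose heights have a nonnegative sum, so $e_{12},e_{13}\in P$. For $p=e_{21}$, the following cases remain.
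\begin{itemize}
\item For $q=e_{31}$, $w_1(b)$ or $v_2(a)$ we have $[p,q]=0$. The terms $[\delta_zp,q]$ and $[p,\delta_zq]$ both equal $w_1(z)$, $v_2(b\times z)$ or $T(a,z)e_{23}$ respectively, so they cancel.
\item For $q=v_3(a)$, the rule is \eqref{eq:Z}.
\item For $q=w_2(b)$ or $v_1(a)$, it holds by the definition of $\delta_z$. For $q=w_3(b)$, all terms vanish.
\item An element $q\in L^0$ has to act on $w_3(z)$ through the scalar by which it acts on $e_{21}$. This holds for the $h_{ij}$, as the two weights agree modulo $2\Lambda$. It holds for $d_3(a,b)$, which kills $e_{21}$, since $D_{b,a}z=D_{z,a}b=0$ by Lemma \ref{lem:ZI}. These elements span $L^0$.
\end{itemize}
Thus $P$ contains all $e_{ij}$. By the remark on heights, it now contains $v_1(J_1)$. For $p=w_2(b)$, only $q=w_1(b')$ is left, and both sides of the Leibniz rule equal $T(b\times b',z)e_{12}$. Hence $P=L$.

For reasons of height, the brackets within the image are spanned by $v_1(z\times z)$ and by the multiples of $e_{12}$ and $e_{13}$ with coefficient $T(b\times z,z)=T(z\times z,b)$. This proves the last claim.
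\end{proof}
\end{lemma}

\begin{lemma}\label{lem:der3}
The derivations of weight $3\epsilon_1$ are the maps $\eta_k$ with $k=-\lambda\bar t\in I$, where $\eta_k$ sends $e_{21}\mapsto\lambda e_{13}$ and $e_{31}\mapsto-\lambda e_{12}$ and kills the other weight spaces. The image of $\eta_k$ is abelian.
\begin{proof}
A derivation of this weight raises heights by $6$. Since $e_{31}=[e_{32},e_{21}]$, it has the stated form for some $\lambda\in A$. Applying it to $[e_{21},e_{31}]=0$ gives $\lambda(h_{12}+h_{13})=0$.

Conversely, this equation implies $3\lambda=0$ and $\lambda J=0$, and hence $\lambda T=0$. The subalgebra $P(\eta_k)$ contains $e_{23}$, $e_{32}$ and all root vectors of positive height. It remains to treat $p=e_{21}$. The case $q=e_{31}$ is the assumption. If $q$ is a short root vector, all terms vanish since $\lambda J=0$. If $q\in L^0$, the scalars by which $q$ acts on $e_{21}$ and $e_{13}$ agree modulo $3$ and the values of $T$.
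\end{proof}
\end{lemma}

By the exchange symmetry, there are derivations $\delta_z$ of weight $-2\epsilon_3$ for $z\in\Zl\cap J_1$, and $\eta_k$ of weight $-3\epsilon_3$ for $k\in I\cap At$. We extend both additively to $\Zl$ and $I$. The formulas above show that
\begin{equation}\label{eq:param}
\delta_z(1^-)=z^+,\qquad \eta_k(l^-)=[k^+,l^+]\quad\text{for all }l\in K,
\end{equation}
and these equations determine $z$ and $k$.

\begin{proposition}\label{prop:der}
The modules $\Der_n$ of derivations of degree $n>0$ are
\[ \Der_1=\ad L_1,\quad \Der_2=\ad L_2\oplus\{\delta_z:z\in\Zl\},\quad \Der_3=\{\eta_k:k\in I\}, \]
and $\Der_n=0$ for $n\ge4$.
\begin{proof}
The $\Lambda$-homogeneous components of a derivation are derivations. So let $\delta\neq0$ have weight $\mu$ of positive degree. If $\mu$ is primitive in $\Lambda$, some integral combination $h_*$ of $h_{12}$ and $h_{23}$ satisfies $[\ad h_*,\delta]=\delta$. Then $\delta=-\ad(\delta h_*)$ is inner.

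Now let $\mu$ be imprimitive. It is a difference of two weights of $L$, so it is at most twice as long as a long root. Hence it is twice a root or thrice a short root. If $\mu=2(\epsilon_i-\epsilon_k)$, then $\delta$ kills all weight spaces other than $Ae_{ki}$. It then also kills $e_{ki}=[e_{kj},e_{ji}]$, a contradiction. The remaining weights $2\epsilon_1$, $-2\epsilon_3$, $3\epsilon_1$ and $-3\epsilon_3$ are covered by Lemmas \ref{lem:der2} and \ref{lem:der3}.
\end{proof}
\end{proposition}

\subsection{Unipotent automorphisms}

We can now compute $U^+$. Conjugation by $\omega$ gives the corresponding statements for $U^-$.

\begin{definition}\label{def:C}
We put $C^+=\{u\in U^+:u_1=0,\ u_2(1^-)\in J^+\}$ and $C^-=\omega C^+\omega$.
\end{definition}

\begin{theorem}\label{thm:U}
The set $C^+$ is a central subgroup of $U^+$, and $U^+=G^+\times C^+$. The equations $u_2=\delta_z$ and $u_3=\eta_k$ define an isomorphism $C^+\to Z\oplus I$, $u\mapsto(z,k)$.
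\begin{proof}
Let $u\in U^+$ and compare degrees in $u[p,q]=[up,uq]$. We see that $u_1$ is a derivation, so $u_1\in\ad L_1$. Let $U'$ be the subgroup defined by $u_1=0$. Then $U^+=G^+U'$ by (G2). For $u\in U'$, the maps $u_2$ and $u_3$ are derivations and
\begin{equation}\label{eq:u4}
u_4[p,q]-[u_4p,q]-[p,u_4q]=[u_2p,u_2q].
\end{equation}
The map $u\mapsto(u_2,u_3)$ is a homomorphism on $U'$. It is injective because $\Der_4=0$. Conjugation by $g\in U^+$ with $g_1=\ad p$ replaces $(u_2,u_3)$ by $(u_2,u_3-\ad(u_2p))$, and $u_2p\in L_3=0$. So $U'$ is central.

For $u\in U'$, write $u_2=\ad s^{++}+\delta_z$. Then $u_2(1^-)=(s+z)^+$, so $u\in C^+$ if and only if $s=0$. Hence $U'=\exp(L_2)\times C^+$, and (G2) gives $U^+=G^+\times C^+$.

Let $u\in C^+$ with $u_2=\delta_{z_1}+\delta_{z_2}$ and $z_i\in J_i$. The left-hand side of \eqref{eq:u4} is a bilinear map of weight $2(\epsilon_1-\epsilon_3)$. Hence the parts $[\delta_{z_i}p,\delta_{z_i}q]$ of the right-hand side, of weights $-4\epsilon_3$ and $4\epsilon_1$, vanish. Lemma \ref{lem:der2} yields $z_1+z_2\in Z$.

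Conversely, if $\delta$ is a nilpotent derivation with abelian image, then $1+\delta$ is an automorphism. This applies to $\delta_z$ for $z\in Z\cap J_i$, and to $\eta_k$ for $k$ in $I\cap At$ or $I\cap A\bar t$. So $C^+\to Z\oplus I$ is surjective.
\end{proof}
\end{theorem}

\begin{lemma}\label{lem:free}
Let $u\in U^+$. If $u_1y=0$, then $u_1=0$. If $uy=y$, then $u=1$.
\begin{proof}
The first claim holds since $u_1\in\ad L_1$ and $\ad y$ is injective on $L_1$. If $uy=y$, it follows that $u$ fixes $y$ and $L_1$ pointwise, and these generate $L$.
\end{proof}
\end{lemma}

\subsection{The big cell}

In this subsection, $\tilde L$ is a second Lie algebra over $A$ of the same kind, and $\phi:\tilde L\to L$ is an isomorphism of ungraded Lie algebras. We call $\phi$ \emph{regular} if its component $\tilde L_{-2}\to L_{-2}$ is bijective, i.e., if $f(\phi\tilde y)\in A^\times$. We first record the Premet identities.

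\begin{lemma}\label{lem:premet}
For all $p,q\in L$ we have $[x,[x,p]]=-2f(p)x$ and
\[ [x,[p,[x,q]]]=f(p)[x,q]+f(q)[x,p]-f([p,q])x. \]
\begin{proof}
The first identity follows from the grading and $[x,h]=-2x$. Over $A[r]$, the map $E_{13}(r):p\mapsto p+r[x,p]-r^2f(p)x$ is an automorphism. The coefficient of $r^2$ gives
\[ [[x,p],[x,q]]=f(p)[x,q]-f(q)[x,p]-f([p,q])x. \]
Adding $[p,[x,[x,q]]]=2f(q)[x,p]$ yields the second identity.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:opp}
Let $\phi$ be regular and put $F_i=\phi(\tilde L_{\le i})$. Then $L=F_i\oplus L_{>i}$ for all $i$.
\begin{proof}
Put $c=f(\phi\tilde y)^{-1}$ and $y'=c\,\phi(\tilde y)$, so that $f(y')=1$. Let $f'(p)$ be $c$ times the coefficient of $\tilde x$ in $\phi^{-1}(p)$. Then $\ker f'=F_1$, and Lemma \ref{lem:premet} holds for $(y',f')$ in place of $(x,f)$. Write $X=\ad x$, $Y=\ad y'$ and $h'=[x,y']\in h+L_{>0}$.

We claim that $f'(x)=1$. Apply Lemma \ref{lem:premet} to the first three factors of $XYXY$, and then to the last three. Modulo $Ax+Ah'$, this gives
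\[ XYp\equiv XYXYp\equiv f'(x)XYp . \]
For $p=e_{12}$ we have $XYp\in e_{12}+Ax$. Hence $(f'(x)-1)e_{12}\in\lambda h'+Ax$ for some $\lambda\in A$. In degree $0$ this reads $\lambda h=0$. So $\lambda=0$, which proves the claim. It follows that $\phi^{-1}(x)\in c^{-1}\tilde x+\tilde L_{\le1}$, and therefore
\begin{equation}\label{eq:h'}
h'\in\phi(\tilde h)+F_{-1}.
\end{equation}

The case $i=-2$ is the hypothesis. Consider $i=-1$. For $p\in L_1$ we have $p-f'(p)x\in F_1$. So $Y(p-f'(p)x)$ lies in $F_{-1}$, and it is congruent to $[y,p]$ modulo $L_{\ge0}$. As $[y,L_1]=L_{-1}$ and $y'\in F_{-1}$, we get $F_{-1}+L_{\ge0}=L$.

Let $q\in F_{-1}\cap L_{\ge0}$. Then $Yq=0$ and $Xq=\lambda x$ for some $\lambda$, so $[h',q]=-YXq=\lambda h'$. On the other hand, \eqref{eq:h'} gives $[h',q]\in-q+F_{-2}$. Thus $\lambda h'\in F_{-1}$, which forces $\lambda\tilde h=0$ and $\lambda=0$. Hence $q\in F_{-2}\cap L_{\ge0}=0$.

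Finally, $\tilde\omega\phi^{-1}\omega:L\to\tilde L$ is regular by the claim. The cases $i=-2,-1$ for this map are the cases $i=1,0$ for $\phi$.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop:cell}
The isomorphism $\phi$ is regular if and only if $\phi=u^+\theta u^-$ with $u^+\in U^+$, $u^-\in\tilde U^-$ and $\theta:\tilde L\to L$ a graded isomorphism. The factors are unique.
\begin{proof}
Such a product is clearly regular, and block triangular factorizations of a linear map are unique. Let $\phi$ be regular and put $M_i=F_i\cap L_{\ge i}$. By Lemma \ref{lem:opp}, the projection $M_i\to L_i$ is bijective. Hence $L=\bigoplus M_i$, and we have $[M_i,M_j]\subset M_{i+j}$. The projections preserve brackets, so their inverses define an element $u^+\in U^+$ with $u^+L_i=M_i$.

Now $u^+L_{\le i}\subset F_i$, and both are complements of $L_{>i}$, so they coincide. Thus $(u^+)^{-1}\phi$ maps $\tilde L_{\le i}$ onto $L_{\le i}$ for each $i$. Its component $\theta$ of degree $0$ is therefore a graded isomorphism, and $\theta^{-1}(u^+)^{-1}\phi\in\tilde U^-$.
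\end{proof}
\end{proposition}

\subsection{The role of good behaviour}

We now decide when $C^\pm$ contributes to the factorization of elements of $G$.

\begin{lemma}\label{lem:step}
Suppose that the pair is well behaved. Let $g$ lie in $G^+$, $E_{21}(A)$ or $E_{32}(A)$, and let $p\in G^+y$. If $c=f(gp)$ is invertible, then $gp\in c\,G^+y$.
\begin{proof}
This is clear for $g\in G^+$. By the exchange symmetry, we may assume $g=E_{21}(r)$. Let $W$ be generated by the root groups of $\epsilon_1$, $\epsilon_2$, $-\epsilon_3$, $\epsilon_1-\epsilon_3$ and $\epsilon_2-\epsilon_3$. By (G3), it is normalized by $E_{12}(A)$ and $E_{21}(A)$. In particular $G^+\subset WE_{12}(A)$. The group $X_2(J_1)$ preserves the grading, fixes $y$, and normalizes $G^+$ by (G3). The other generators of $W$ lie in $G^+$. So $W$ preserves $f$ and the set $G^+y$.

Write $p=wE_{12}(r')y=w(y-r'e_{32})$ with $w\in W$, and put $w'=gwg^{-1}$. Then $gp=w'((1+rr')y-r'e_{32})$. Hence $c=1+rr'$ and $gp=c\,w'E_{12}(r'/c)y$.
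\end{proof}
\end{lemma}

\begin{proposition}\label{prop:G}
If the pair is well behaved, then $G\cap U^+HU^-=G^+(G\cap H)G^-$.
\begin{proof}
Let $g=u^+\theta u^-\in G$. It suffices to prove that $u^+\in G^+$. Indeed, the same statement for $\omega g^{-1}\omega$ then gives $u^-\in G^-$.

Write $g=\prod_{i=1}^n\exp(p_i)$, where each factor is a root element in $G^+$, $E_{21}(A)$ or $E_{32}(A)$. Put $g(\tau)=\prod\exp(\tau p_i)$ and $c=f(g(\tau)y)\in A[\tau]$. Let $B$ be the localization of $A[\tau]$ at $\Sigma=1+\tau A[\tau]$. When the factors of $g(\tau)$ are applied to $y$ one at a time, the value of $f$ stays in $\Sigma$. So Lemma \ref{lem:step} over $B$ gives $g(\tau)y\in c\,G^+(B)y$.

The automorphism $g(\tau)$ is already regular over $B'=A[\tau,c^{-1}]$. Write its first factor as $g'e$ with $g'\in G^+(B')$ and $e\in C^+(B')$. Then $g'ey=c^{-1}g(\tau)y$. By Lemma \ref{lem:free} we have $g'e\in G^+(B)$, so $e$ is trivial over $B$ by Theorem \ref{thm:U}. Elements of $\Sigma$ act injectively on $L[\tau]$, so $L\otimes_AB'\to L\otimes_AB$ is injective. Hence $e=1$. Since $c(1)\in A^\times$, we may put $\tau=1$, and we find $u^+\in G^+$.
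\end{proof}
\end{proposition}

It is remarked in \cite[\S3.4]{Sm1} that the commutator formulas require good behaviour. The next lemma turns the defect $\Delta$ into an element of $G\cap U^+$.

\begin{lemma}\label{lem:defect}
For each $a\in J_1$, there is an $e\in G\cap U^+$ with $ey=y-\Delta(a)e_{23}$.
\begin{proof}
Put $b=a^\sharp$ and $n=N(a)$. As $X_2(a)\in G\cap H$, the element $u=X_2(a)E_{12}(1)X_2(-a)$ lies in $G\cap U^+$. Using \eqref{eq:X}, Lemma \ref{lem:daa} and $Q_ab=na=b^\sharp$, we compute
\begin{align*}
uy={}&y-e_{32}+v_3(a)+w_1(b)-ne_{21}\\
\xmapsto{E_{12}(-1)}{}&X_1(-a)y+w_1(b)-ne_{21}+nh_{12}\\
\xmapsto{X_1(a)}{}&(y-nh-n^2x)+(w_1(b)+nw_3(b))+nv_2(a)-ne_{21}\\
\xmapsto{E_{13}(n)}{}&y+w_1(b)+nv_2(a)-ne_{21}+n^2e_{23}\\
\xmapsto{E_{23}(n)}{}&y+w_1(b)+v_2(b^\sharp)+n^2e_{23}=Y_3(b)y-\Delta(a)e_{23}\\
\xmapsto{Y_3(-b)}{}&y-\Delta(a)e_{23}.
\end{align*}
The five maps applied here lie in $G^+$.
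\end{proof}
\end{lemma}

\begin{proposition}\label{prop:nec}
The pair is well behaved if $G(B)\cap U^+(B)=G^+(B)$ for all $A$-algebras $B$. It is also well behaved if $I=0$.
\begin{proof}
The element $e$ of Lemma \ref{lem:defect} has $e_1=0$ by Lemma \ref{lem:free}. If $e\in G^+$, then $e=E_{13}(r)$ by (G2). Comparing $ey$ with $y+rh-r^2x$ gives $\Delta(a)=0$.

In any case $e_3$ is a derivation of degree $3$. If $I=0$, it vanishes, and again $\Delta(a)=0$. The condition $I=0$ passes to polynomial rings over $A$, so $\Delta$ vanishes as a polynomial law. In both cases, the exchange symmetry takes care of $a\in J_2$.
\end{proof}
\end{proposition}

\section{Hermitian cubic norm structures}

\subsection{Splitting}

We recall what we need from \cite[\S4]{Sm1}. None of it requires the structure to be well behaved.

\begin{definition}
Let $K/R$ be quadratic \'etale. A \emph{hermitian cubic norm structure} is a $K$-module $J$ with a cubic form $N:J\to K$, a conjugate-quadratic map $\sharp:J\to J$ and a hermitian form $T$, linear in its first argument, such that
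\begin{gather*}
T(a,b^\sharp)=N^{(1,2)}(a,b),\qquad a^{\sharp\sharp}=N(a)a,\\
a\times(a^\sharp\times b)=\overline{N(a)}b+T(b,a)a^\sharp,\qquad N(Q_ab)=N(a)^2\overline{N(b)}
\end{gather*}
over all scalar extensions of $R$. Its algebra is $\cB=K\oplus J$, with involution $k+j\mapsto\bar k+j$ and product
\[ (k+j)(k'+j')=kk'+T(j,j')+kj'+\overline{k'}j+j\times j'. \]
\end{definition}

If $K=Rt\oplus R\bar t$, these structures correspond to the cubic norm pairs $(tJ,\bar tJ)$. Under this correspondence, the two meanings of $\cB$, $\times$, $D$ and ``well behaved'' agree. In general, Construction \ref{con:lie} defines a Lie algebra $\cL(\cB)$. The structure $J\otimes K$ is split, and $\cL(\cB)\otimes K\cong\cL(\cB\otimes K)$. The extension $K/R$ is faithfully flat, and every $R$-module $M$ is the fixed module of $\sigma=1\otimes\bar{\;\cdot\;}$ on $M\otimes K$.

We adopt Assumption \ref{ass} and Definitions \ref{def:ZI} and \ref{def:C} verbatim. The group $G^+\subset U^+$ is parametrized by the pairs $(k+j,\,l+kj+j^\sharp)\in\cB^2$ with $l+\bar l=k\bar k+T(j,j)$, where $g_1=\ad(k+j)^+$. It is functorial in $A$ and agrees with the earlier group once $J$ splits. It satisfies (G2), since the trace of $K$ is surjective. It is also stable under the \emph{rescalings} $\sum g_n\mapsto\sum\lambda^ng_n$ for $\lambda\in A$. As before, $G^-=\omega G^+\omega$.

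\subsection{Main theorem}

One more lemma is needed, which moves an arbitrary isomorphism into the big cell. Let $\tilde L$ be the Lie algebra over $A$ of a second hermitian cubic norm structure, over $\tilde K/R$.

\begin{lemma}\label{lem:move}
If $A$ is semilocal and $\phi:\tilde L\to L$ is an isomorphism, then $g\phi$ is regular for some $g\in G$.
\begin{proof}
The invertible $A$-module $\cS$ is free. Choose a generator $s$ and put $x=s^{++}$ and $y=(s^{-1})^{--}$. Let $f$ be the coefficient of $y$, and choose $\tilde y$ in the same way. After splitting, $x=ce_{13}$ and $y=c^{-1}e_{31}$ for a unit $c$. Hence $h=[x,y]$ is the grading element, and
\[ \exp(x)p=p+[x,p]-f(p)x,\qquad \exp(x)\exp(-y)x=-y. \]

The orbit $Gx$ generates the Lie algebra $L$. Indeed, the subalgebra it generates is $G$-stable and contains $x$, $y$ and $h$. For $p\in L_1$, choose $g\in G^+$ with $g_1=\ad p$. Then $[x,gy]\in h-p+Ax$. So the subalgebra contains $L_1$ and $[y,L_1]=L_{-1}$.

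For a maximal ideal $\fm$, consider the $G$-submodule
\[ M=\{p\in L:f(gp)\in\fm\text{ for all }g\in G\}. \]
It contains $\fm L$. For $p\in M$ we therefore have $[x,p]=\exp(x)p-p+f(p)x\in M$. So $M$ is stable under $\ad(Gx)$, and is thus an ideal. It is proper because $y\notin M$. The ideal of $\tilde L$ generated by $\tilde y$ contains $\tilde h$, hence $\tilde L_{\pm1}$, and so equals $\tilde L$. We conclude that $\phi\tilde y\notin M$.

Let $\fm_1,\dots,\fm_r$ be the maximal ideals of $A$. We have found words $g^{(i)}$ in $G^+\cup G^-$ with $f(g^{(i)}\phi\tilde y)\notin\fm_i$. Choose $\lambda_i\in A$ congruent to $1$ modulo $\fm_i$ and to $0$ modulo the other $\fm_j$. Rescale every letter of $g^{(i)}$ by $\lambda_i$, and let $g$ be the product of the resulting words. Then $g\equiv g^{(i)}$ modulo $\fm_i$ for each $i$, so $f(g\phi\tilde y)$ is a unit.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:main}
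Let $J$ be an arbitrary hermitian cubic norm structure.
\begin{enumerate}
\item We have $U^\pm=G^\pm\times C^\pm$ and $C^\pm\cong Z\oplus I$. The inclusions of Lemma \ref{lem:ZI} hold, and they are equalities if $A=R$.
\item An isomorphism $\tilde L\to L$ is regular if and only if it equals $u^+\theta u^-$ with $u^+\in U^+$, $u^-\in\tilde U^-$ and $\theta$ graded. The factors are unique.
\item The following are equivalent:
\begin{enumerate}
\item $J$ is well behaved;
\item $G\cap U^+HU^-=G^+(G\cap H)G^-$ over every $A$-algebra;
\item $G\cap U^\pm=G^\pm$ over every $A$-algebra.
\end{enumerate}
\item If $A$ is semilocal, then every isomorphism $\tilde L\to L$ equals $gu^+\theta u^-$ with $g\in G$ and $u^\pm,\theta$ as in (2). If moreover $Z=I=0$, then $\Aut(L)=GH$ and $G$ is normal in $\Aut(L)$.
\end{enumerate}
\begin{proof}
Put $A'=A\otimes K$. The results of Section 3 apply to $L'=L\otimes_AA'$.

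(1) By $\omega$, it suffices to treat $U^+$. Let $u\in U^+$. Then $u_1=-\ad(u_1h)$ for the grading element $h=-[1^+,1^-]$. After multiplying by an element of $G^+$, we may assume $u_1=0$. Write $u_2(1^-)=(s+z)^+$ with $s\in K$ and $z\in J$. Proposition \ref{prop:der} over $A'$ shows that $s+\bar s=0$. Hence $\exp(-s^{++})u\in C^+$, and $U^+=G^+C^+$. Theorem \ref{thm:U} over $A'$ shows that $C^+$ is a central subgroup which meets $G^+$ trivially.

The automorphisms of $L$ are the automorphisms of $L'$ that commute with $\sigma$. By \eqref{eq:param}, the isomorphism $C^+(A')\to Z(A')\oplus I(A')$ is $\sigma$-equivariant. The conditions of Definition \ref{def:ZI} are $A$-linear in $j$ and $l$, so the fixed points on the right form $Z\oplus I$. Hence $C^+\cong Z\oplus I$. The inclusions descend in the same way. For $A=R$ so do the equalities, because $L'$ is then the Lie algebra of the split structure over $K$.

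(2) The bijectivity of $F_i\to L/L_{>i}$ may be checked after the faithfully flat extension $A\to A\otimes K\otimes\tilde K$, which splits both structures. So Lemma \ref{lem:opp} holds. The proof of Proposition \ref{prop:cell} uses nothing else.

(3) Assume (a). As (a) is stable under scalar extension, it suffices to prove (b) over $A$. Let $g=u^+\theta u^-\in G$. By Proposition \ref{prop:G} we have $u^\pm\in G^\pm(A')$. So the component of $u^\pm$ in $C^\pm$ is trivial, and (b) follows. The uniqueness in (2) shows that (b) implies (c). If (c) holds, then the structure over $A'$ is well behaved by Proposition \ref{prop:nec}, and (a) follows by faithful flatness.

(4) The first claim follows from (2) and Lemma \ref{lem:move}. If $Z=I=0$, then $G^\pm=U^\pm$ is normalized by $H$. So $H$ normalizes $G$ and $\Aut(L)=GH$.
\end{proof}
\end{theorem}

\begin{remark}
For well behaved $J$ and semilocal $A$, the condition $Z=I=0$ is also necessary for $\Aut(L)=GH$. Indeed, if $u\in U^+$ equals $g\theta$ with $g\in G$ and $\theta\in H$, then (3) applied to $g=u\theta^{-1}$ gives $u\in G^+$.
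\end{remark}

\section{Normality and examples}

\subsection{Normality over arbitrary rings}

We return to cubic norm pairs. Their root system has rank two, which allows us to globalize Theorem \ref{thm:main}.(4) along the lines of \cite{Su,PS}.

\begin{lemma}\label{lem:dil}
Suppose that the pair is well behaved. Let $B$ be an $A$-algebra and $\tau\in B$. Let $\Gamma_m\subset G(B)$ be generated by the $\exp(\tau^mq)$, for all root vectors $q$ over $B$. Then $g\Gamma_{2m}g^{-1}\subset\Gamma_m$ for every root element $g\in G(B)$.
\begin{proof}
Let $g$ belong to the root $-\gamma$. If the root of $q$ differs from $\gamma$, then $g\exp(\tau^mq)g^{-1}\in\Gamma_m$ by (G1) and (G3). If $q$ has root $\gamma$, we use \eqref{eq:br} to write $q=[e_{ij},q']$ for a root vector $q'$. Then (G3), applied to $\tau^me_{ij}$ and $\tau^mq'$, expresses $\exp(\tau^{2m}q)$ as a product of generators of $\Gamma_m$ whose roots differ from $\gamma$. This reduces the second case to the first.
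\end{proof}
\end{lemma}

\begin{theorem}\label{thm:normal}
Consider a cubic norm pair for which $J$ is a finitely generated $A$-module and $Z=I=0$. Then $G$ is normal in $\Aut(L)$.
\begin{proof}
The pair is well behaved by Proposition \ref{prop:nec}. Since $E_{13}(r)$ and $E_{31}(r)$ are commutators, $G$ is generated by the root groups of degree $\pm1$. Fix a root vector $p$ of degree $\pm1$ and $\phi\in\Aut(L)$. By (G1),
\[ \mathfrak a=\{r\in A:\phi\exp(Arp)\phi^{-1}\subset G\} \]
is an ideal. We show that it lies in no maximal ideal $\fm$.

Since $J$ is finitely generated, $\Zl$ and $I$ are cut out by finitely many linear equations, so they commute with localization. Clearing denominators in $z\times z=0$, we see that $Z$ and $I$ vanish over $A_\fm$. By Theorem \ref{thm:main}, over $A_\fm$ we have $\phi=g\theta$, where $\theta$ is graded and $g$ is a product of $n$ root elements, say. Moreover $\theta\exp(p)\theta^{-1}\in G^\pm(A_\fm)$ is a product $\prod\exp(p_i)$ of root elements of degrees $\pm n_i$ with $n_i\in\{1,2\}$. Rescaling gives $\theta\exp(\lambda p)\theta^{-1}=\prod\exp(\lambda^{n_i}p_i)$ for every scalar $\lambda$.

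Put $m=2^n$ and $\psi(\tau)=\phi\exp(\rho\tau^mp)\phi^{-1}$, with indeterminates $\rho$ and $\tau$. Over $B=A_\fm[\rho,\tau]$, Lemma \ref{lem:dil} gives $\psi(\tau)\in g\Gamma_mg^{-1}\subset\Gamma_1$. Write $\psi(\tau)$ as a word in the generators of $\Gamma_1$. A substitution $\tau\mapsto c\tau$ with $c\in A\setminus\fm$ clears all denominators in this word. So there is a $\chi(\tau)\in G(A[\rho,\tau])$ with $\chi(0)=1$ that agrees with $\psi(c\tau)$ over $B$.

The difference $\chi(\tau)-\psi(c\tau)\in\End_A(L)[\rho,\tau]$ is divisible by $\tau$. As $L$ is a finitely generated module, this difference is killed by some $c'\in A\setminus\fm$. Hence $\psi(cc')=\chi(c')\in G(A[\rho])$. Specializing $\rho$ shows that $(cc')^m\in\mathfrak a$.
\end{proof}
\end{theorem}

\subsection{Examples}

We finish by computing $Z$ and $I$ in some cases, and by showing that good behaviour does not follow from the axioms.

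\begin{example}\label{ex:her}
Let $J_1=J_2$ be the algebra of hermitian $3\times3$ matrices over a composition algebra. This gives the types $F_4$, $E_6$, $E_7$ and $E_8$. We claim that $Z=I=0$ for every $A$. As $J$ is faithful, $I=0$. Let $c_1,c_2,c_3$ be the diagonal idempotents, and let $z=\sum(\zeta_ic_i+z_i[jk])\in Z\cap J_2$, summed over the cyclic permutations $(i,j,k)$. We use
\[ c_i\times c_j=c_k,\qquad c_i\times\xi[jk]=-\xi[jk],\qquad c_i\times c_i=c_j\times\xi[jk]=c_k\times\xi[jk]=0. \]
First, $0=D_{z,c_i}c_i=2\zeta_ic_i+z_j[ki]+z_k[ij]$, so $z$ is diagonal. Next, $0=D_{z,c_j}1[jk]=\zeta_j1[jk]$, so $z=0$. Hence $U^\pm=G^\pm$. The same then holds for every hermitian cubic norm structure that takes this form after a faithfully flat extension.
\end{example}

\begin{example}\label{ex:small}
Let $A=R$. For the cubic norm structures $R$ with $N(a)=a^3$ and $R^3$ with $N(a)=a_1a_2a_3$, we have $D_{a,b}c=2abc$. In both cases $Z=\{z\in J:2z=0\}$. For $J=0$ we have $I=\{k\in K:3k=0\}$. Over a field we obtain the following dimensions.
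\[
\begin{array}{c|c|c|c}
\text{type}&\text{characteristic}&\dim G^+&\dim U^+\\\hline
G_2&2&5&7\\
D_4&2&9&15\\
A_2&3&3&5
\end{array}
\]
This agrees with the known automorphism groups, which have types $C_3$, $F_4$ and $G_2$ respectively \cite{St,FG}.
\end{example}

\begin{example}
Let $R=\mathbb F_3[\pi]/(\pi^2)$ and $J_1=J_2=R/\pi R$. For $a\in J_1$ and $b\in J_2$, put
\[ T=0,\qquad a^\sharp=a^2,\qquad N(a)=0,\qquad b^\sharp=0,\qquad N(b)=\pi b^3. \]
Both sides of each axiom of Definition \ref{def: cnp-dummy} vanish over all scalar extensions, since $3=0$, $\pi J=0$, and one adjoint and one norm are zero. So this is a cubic norm pair. We have $\Delta(1)=\pi\neq0$ for $1\in J_1$. By Lemma \ref{lem:defect} and the proof of Proposition \ref{prop:nec}, equation \eqref{eq:smet} fails for $A=R$.
\end{example}

\appendix

\section{The short root exponentials}

We check that \eqref{eq:X} defines an automorphism for every cubic norm pair. By the symmetries of \eqref{eq:br}, it suffices to treat $X=X_1(a)$. The elements $p$ with $[Xp,Xq]=X[p,q]$ for all $q$ form a subalgebra $P$. In this equation, the terms of order $0$ and $1$ in $a$ agree by the Jacobi identity, and the term of order $n$ raises the height by $2n$. Hence $e_{12},e_{13}\in P$. Also $e_{23},e_{32}\in P$, since $X$ fixes them and commutes with their adjoint maps.

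Let $p=e_{21}$ and write $N=N(a)$. We list the terms of order $n\ge2$ in $[Xp,Xq]-X[p,q]$ whose weight occurs in $L$.
\begin{itemize}
\item For $q=w_3(b)$ there is none, and for $q=v_1(c)$ the only one cancels directly.
\item For $q=w_2(b)$, we get $v_1(a^\sharp\times b-T(a,b)a+Q_ab)$.
\item For $q=h_{12}$, we get $w_3(2a^\sharp-a\times a)$ and $(T(a,a^\sharp)-3N)e_{13}$.
\item For $q=d_1(c,b)$, we get
\[ w_3(D_{b,c}a^\sharp+a\times D_{c,b}a-2T(c,b)a^\sharp),\qquad (2NT(c,b)-T(D_{c,b}a,a^\sharp))e_{13}. \]
These vanish by the linearization of axiom (3) and by \eqref{eq:lin}.
\item For $q=v_2(c)$, we get $(T(a,a\times c)-2T(c,a^\sharp))e_{23}$.
\item For $q=v_3(c)$, we get
\begin{gather*}
d_2(a,a\times c)+d_3(c,a^\sharp)-T(c,a^\sharp)h_{12},\\
v_1(Nc+T(c,a^\sharp)a-a^\sharp\times(a\times c)).
\end{gather*}
The first vanishes by \eqref{eq:d} and the linearization of Lemma \ref{lem:daa}, the second by \eqref{eq:lin}.
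\item For $q=w_1(b)$, we get
\begin{gather*}
v_2(T(a,b)a-a^\sharp\times b-Q_ab),\qquad w_3(a\times Q_ab-T(a,b)a^\sharp+Nb),\\
(NT(a,b)-T(Q_ab,a^\sharp))e_{13}.
\end{gather*}
The last two vanish by axioms (3) and (2).
\item For $q=e_{31}$, we get
\begin{gather*}
w_1(a\times a-2a^\sharp),\qquad N(h_{12}+h_{13})-d_2(a,a^\sharp)-d_3(a,a^\sharp),\\
v_1(a^\sharp\times a^\sharp-2Na).
\end{gather*}
The last two vanish by \eqref{eq:d} with Lemma \ref{lem:daa}, and by axiom (2).
\end{itemize}
The terms without comment vanish by axiom (1) or by definition. So $P$ contains all $e_{ij}$, and then $v_1(J_1)$ for reasons of height. For $p=w_2(b)$, only the term of order $2$ for $q=w_1(b')$ remains. It vanishes because $T(Q_ab',b)=T(a,b)T(a,b')-T(b\times b',a^\sharp)$. Hence $P=L$.

\begin{thebibliography}{99}

\bibitem{All79} B.~N. Allison, \emph{Models of isotropic simple Lie algebras}, Comm. Algebra 7 (1979), 1835--1875.

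\bibitem{AF} B.~N. Allison and J.~R. Faulkner, \emph{Elementary groups and invertibility for Kantor pairs}, Comm. Algebra 27 (1999), 519--556.

\bibitem{AD} S. Alsaody and J. Desmet, \emph{Groups of type $\mathrm{E}_8$ over rings via TKK-algebras and their extremal elements}, arXiv:2606.26791.

\bibitem{OKP} S. Barbier, T. De Medts and M. Smet, \emph{Operator Kantor pairs}, arXiv:2303.13208.

\bibitem{BN} W. Bertram and K.-H. Neeb, \emph{Projective completions of Jordan pairs, Part I}, J. Algebra 277 (2004), 474--519.

\bibitem{CI} A.~M. Cohen and G. Ivanyos, \emph{Root filtration spaces from Lie algebras and abstract root groups}, J. Algebra 300 (2006), 433--454.

\bibitem{CSUW} A.~M. Cohen, A. Steinbach, R. Ushirobira and D. Wales, \emph{Lie algebras generated by extremal elements}, J. Algebra 236 (2001), 122--154.

\bibitem{DM} T. De Medts, \emph{Structurable algebras of skew-dimension one and hermitian cubic norm structures}, Comm. Algebra 47 (2019), 154--172.

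\bibitem{DMM} T. De Medts and J. Meulewaeter, \emph{$5\times5$-graded Lie algebras, cubic norm structures and quadrangular algebras}, arXiv:2407.10672.

\bibitem{DMW} T. De Medts and T. Wiedemann, \emph{From cubic norm pairs to $G_2$- and $F_4$-graded groups and Lie algebras}, arXiv:2602.06147.

\bibitem{FG} D.~E. Frohardt and R.~L. Griess, \emph{Automorphisms of modular Lie algebras}, Nova J. Algebra Geom. 1 (1992), 339--345.

\bibitem{Kl} A.~A. Klyachko, \emph{Automorphisms and isomorphisms of Chevalley groups and algebras}, arXiv:0708.2256.

\bibitem{PS} V. Petrov and A. Stavrova, \emph{Elementary subgroups of isotropic reductive groups}, St. Petersburg Math. J. 20 (2009), 625--644.

\bibitem{Sm1} M. Smet, \emph{Cubic norm pairs and hermitian cubic norm structures}, arXiv:2501.10426.

\bibitem{Sm2} M. Smet, \emph{Hermitian cubic norm structures and groups of relative rank one}, arXiv:2506.14509.

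\bibitem{St} R. Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. 11 (1961), 1119--1129.

\bibitem{Su} A.~A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. 11 (1977), 221--238.

\bibitem{Ta} G. Taddei, \emph{Normalit\'e des groupes \'el\'ementaires dans les groupes de Chevalley sur un anneau}, Contemp. Math. 55 (1986), 693--710.

\bibitem{Vo} E. Voronetsky, \emph{Locally isotropic elementary groups}, arXiv:2310.01592.

\end{thebibliography}

\makeatletter
\def\@currentlabel{2.1.1}\label{def: cnp-dummy}
\makeatother

\end{document}
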